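\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage[sc]{mathpazo}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\L}{\mathsf{L}^2}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\HS}{\mathcal{H}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fc}{\mathcal{C}}
\newcommand{\Fs}{\mathcal{S}}
\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Nk}{\mathcal{N}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\ev}{^{\mathrm{ev}}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
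\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Periodic waveguides whose spectrum has finite Lebesgue measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a periodic planar waveguide of ``room-and-passage'' type whose Neumann and Dirichlet Laplacians have spectra of finite Lebesgue measure. It is a fixed simply connected Lipschitz domain, bounded by finitely many segments and parabolic arcs per period. For any given $\nu>0$ it can be chosen so that the part of the spectrum above $\lambda$ has measure $\mathcal O(\lambda^{-\nu})$. The same holds for a connected doubly periodic domain. As a consequence, in every dimension $d\ge2$ there are periodic waveguides whose spectrum occupies an arbitrarily small part of every unit interval.
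\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The spectrum of a periodic elliptic operator consists of bands, which may be separated by gaps; waves propagate only at energies in the bands. In one dimension there are typically infinitely many gaps, the standard example being the \emph{Kronig--Penney model} of periodic $\delta$-interactions~\cite[Sec.~III.2]{AGHH05}. In higher dimensions one expects the bands to overlap and to cover a half-line. This is the \emph{Bethe--Sommerfeld property}. It holds for Schr\"odinger operators with smooth periodic potentials in $\R^d$, $d\geq 2$~\cite{Pa08}, and in a straight strip if the period is small~\cite{Bo18}. See~\cite{Ku16} for a survey.

It is a basic question how far geometry alone can obstruct propagation. Khrabustovskyi and Post~\cite{KP21} generated $\delta$-interactions by attaching rooms and passages to a thin Neumann strip, and in this way obtained periodic waveguides with any given finite number of gaps or more. Other geometric constructions of gaps can be found in~\cite{Po03,Na10,CK16}. These results describe a bounded energy interval in the limit of a small parameter. They say nothing about high energies in a \emph{fixed} domain, where even the narrowest passage is many wavelengths wide; cf.~\cite[Sec.~9]{LP08}.

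The published constructions of infinitely many gaps that we know of leave the class of periodic Euclidean domains. Br\"uning, Exner and Geyler~\cite{BEG03} couple spheres through points or segments, and show that gaps dominate at high energies. Nazarov and Taskinen~\cite{NT16} use elastic waveguides whose connections shrink at infinity. Ammari, Gao and Qiu~\cite{AGQ26} treat divergence-form operators with measurable coefficients oscillating on infinitely many scales.

Here we show that for the plain Laplacian on a fixed periodic domain with piecewise analytic boundary, \emph{the gaps can cover the whole half-line except for a set of finite measure}. The lengths of the bands can decay like any prescribed power of their index. Thus a two-dimensional waveguide can be much more opaque than the singular models it is usually meant to approximate: in a periodic chain of $\delta$-interactions the band lengths grow, and even for $\delta'$-interactions they tend to a positive constant~\cite{AGHH05}.

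\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.82]
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\filldraw[fill=gray!18]
(0,-2)--(2,-2)--(2,0)--(2.25,0)--(2.25,-2)--(5,-2)--(5,0)--(5.25,0)
--(5.25,-2)--(8,-2)--(8,-1)--(5.5,-1)--(5.5,0)
--plot[domain=0:2,variable=\t]({6-(\t)*(\t)/4},{\t})
--plot[domain=2:-1,variable=\t]({4+(\t)*(\t)/4},{\t})
--(2.5,-1)--(2.5,0)
--plot[domain=0:2,variable=\t]({3-(\t)*(\t)/4},{\t})
--plot[domain=2:-1,variable=\t]({1+(\t)*(\t)/4},{\t})--(0,-1);
\draw[dotted] (1,0)--(2,0) (4,0)--(5,0) (2.25,0)--(2.5,0) (5.25,0)--(5.5,0);
\fill (2,0) circle (1.6pt) (5,0) circle (1.6pt);
\end{scope}}
\node at (0,-1.5){$P_0$}; \node at (3.6,-1.5){$P_1$}; \node at (6.6,-1.5){$P_2$};
\node at (2,0.9){$R_1$}; \node at (5,0.9){$R_2$};
\node at (-2,0.9){$R_{-1}$}; \node at (-5,0.9){$R_{-2}$};
\node at (2.95,-0.5){$N_1$}; \node at (5.95,-0.5){$N_2$};
\end{tikzpicture}
\caption{The block $B$ for $m=2$. The dots mark the foci of the parabolas.}
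\label{fig1}
\end{figure}

The waveguide is a chain of rescaled copies of the block in Figure~\ref{fig1}. Each room consists of parts of three quadrants of a lens bounded by two confocal parabolas. The proof combines three effects.

First, rays entering a room through its wide opening never reach the narrow window on the other side of the focus. This is the principle of the unilluminable room of L.~and R.~Penrose~\cite{PP58,Ra78} and of Livshits' billiard~\cite{Me95}. It is not sufficient, because waves that glance along the axis of the lens escape it. Second, the two parabolas have the same focal length, and the room has a vertical wall exactly below the focus. The glancing waves then live in a closed resonator. We show that for frequencies $k$ near $\pi\N$ this resonator is off resonance, despite the diffraction at the corner, so that one room gains a small negative power of $k$. Third, the gains of consecutive rooms multiply, except on a sparse set of frequencies. Blocks of independent random sizes make the common exceptional set as small as we wish.

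Apart from the Penrose room, we borrow two known ideas. The description of beams in a confocal resonator by the Fourier transform is classical in optics~\cite{BG61,BB91}. The use of fractional moments of resolvents to control resonances comes from localization theory~\cite{AM93,AENSS06}.

Section~\ref{sec2} describes the domains and states the results. Section~\ref{sec3} collects three tools that do not depend on the geometry. The proofs for the Neumann Laplacian occupy Section~\ref{sec4}, and Section~\ref{sec5} contains the changes needed for the Dirichlet Laplacian.

\section{Setting of the problem and the main results}\label{sec2}

\subsection{The room $R$ and the block $B$}

Points of $\R^2$ are written as $(x,y)$, and $|\cdot|$ applied to a subset of $\R$ is its Lebesgue measure. To \emph{glue} open sets means to take the interior of the closure of their union. Let
\[
E=\Bigl\{y>0,\ |x|<1-\frac{y^2}4\Bigr\},\qquad
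R=E\cup\Bigl\{-1<y\le0,\ \frac{y^2}4-1<x<0\Bigr\},\qquad
W=\Bigl(\frac14,\frac12\Bigr)\times\{0\}.
\]
We call $R$ the room and $W\subset\partial R$ its window. Fix $m\in\N$. For $j=1,\dots,m$ put $x_j=3j-1$, let $E_j,R_j,W_j$ be the translates of $E,R,W$ by $(x_j,0)$, and set
\[
\begin{array}{ll}
N_j=(x_j+\frac14,\,x_j+\frac12)\times(-1,0)&\text{(neck)},\\[1mm]
P_j=(x_j+\frac14,\,x_j+3)\times(-2,-1)&\text{(passage)},\\[1mm]
P_0=(-2,2)\times(-2,-1)&\text{(central passage)}.
\end{array}
\]
The index $-j$ refers to the mirror image in the line $x=0$. Gluing all rooms, necks and passages, we obtain the block $B$. Its \emph{ends} are the segments $\{\pm(3m+2)\}\times(-2,-1)$.

\subsection{The periodic domains and the operators}

Let $Q,J\in\N$ and $\tau=(\tau_1,\dots,\tau_J)\in[1,2]^J$. Place the $QJ$ rescaled blocks
\[
q\tau_iB,\qquad q=1,\dots,Q,\quad i=1,\dots,J,
\]
end to end, with their lowest sides on the line $y=0$. Prolong this chain at both ends by rectangles of height $1$ and length $10Q$ standing on the same line. Gluing gives a domain $G$, which we translate so that it projects onto an interval $(0,T)$ of the $x$-axis. We consider two domains:
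\begin{itemize}
\item the waveguide $\Omega_1$, glued from the translates $G+(jT,0)$, $j\in\Z$;
\item the doubly periodic domain $\Omega_2$, glued from the $T\Z^2$-translates of $G$ and of its mirror image in the line $y=x$.
\end{itemize}
The blocks have height at most $8Q$, so horizontal and vertical chains in $\Omega_2$ cross only in unit squares. Both domains are connected and Lipschitz, and $\Omega_1$ is simply connected.

For a domain $D$, the Neumann Laplacian $\A_D$ and the Dirichlet Laplacian $\A_D^{\mathrm D}$ are the self-adjoint operators in $\L(D)$ associated with the form $\int_D|\nabla u|^2$ on $\H^1(D)$ and on $\H^1_0(D)$, respectively.

\subsection{The measure of the spectrum}

\begin{theorem}\label{th1}
For every $\nu>0$ there are $m,Q,J\in\N$ such that the following holds for almost every $\tau\in[1,2]^J$. If $\A$ is the Neumann or the Dirichlet Laplacian on $\Omega_1$ or on $\Omega_2$, then
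\begin{equation}\label{main}
\bigl|\sigma(\A)\cap[\lambda,\infty)\bigr|\le C\lambda^{-\nu},\qquad\lambda\ge1,
\end{equation}
with $C$ independent of $\lambda$. In particular, $\sigma(\A)$ has finite Lebesgue measure.
\end{theorem}

The $j$th band is an interval lying above the $j$th Neumann eigenvalue of a period cell. By~\eqref{main} and~\eqref{weyl} below, its length is $\mathcal O(j^{-\nu})$. Hence for $\nu>1$ the band lengths are summable, even if overlaps are counted repeatedly.

The finiteness of the measure also has a consequence in higher dimensions.

\begin{theorem}\label{th2}
For every $d\ge2$ and $\epsilon>0$ there is a connected Lipschitz domain in $\R^d$, periodic in one direction and bounded in the others, whose Neumann and Dirichlet Laplacians $\A$ satisfy
\[
\bigl|\sigma(\A)\cap[\lambda,\lambda+1]\bigr|<\epsilon\qquad\text{for all }\lambda\ge0.
\]
\end{theorem}

\begin{remark}
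The domains in Theorem~\ref{th1} depend on $\nu$. The proof uses the re-entrant corner at the focus in an essential way, and we do not know whether the spectrum can have finite measure when the boundary is smooth.
\end{remark}

\section{Analytic toolbox}\label{sec3}

\subsection{Resolvent estimates}\label{sec3.1}

Let $D\subset\R^2$ be a bounded Lipschitz domain, and let $\lambda_j$ and $\phi_j$ be the eigenvalues and real orthonormal eigenfunctions of $\A_D$. We recall the Weyl bound
\begin{equation}\label{weyl}
\#\{j:\lambda_j\le\lambda\}\le C_D\lambda,\qquad\lambda\ge1.
\end{equation}
For $K\ge2$ and complex $k$ with $|k-K|\le1$, we introduce on $\H^1(D)$ the \emph{bilinear} form and the norm
\[
\a_D[u,v]=\int_D(\nabla u\cdot\nabla v-k^2uv),\qquad
\|v\|_K^2=\|v\|_{\L(D)}^2+K^{-2}\|\nabla v\|^2_{\L(D)}.
\]
The dual norm of a linear functional $\ell$ is denoted by $\|\ell\|_K^*$, so that $(\|\ell\|_K^*)^2=\sum_j|\ell(\phi_j)|^2/(1+\lambda_jK^{-2})$. A function $\psi\in\L(D)$ is identified with the functional $v\mapsto\int\psi v$. For real $k$ with $k^2\notin\sigma(\A_D)$, the unique solution $z$ of $\a_D[z,\cdot]=\ell$ is
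\[
\Res_D(k)\ell=\sum_j\frac{\ell(\phi_j)}{\lambda_j-k^2}\,\phi_j,
\]
and this formula gives
\begin{equation}\label{res}
\|\Res_D(k)\ell\|_K\le C\bigl(\dist(k^2,\sigma(\A_D))^{-1}+K^{-2}\bigr)\|\ell\|_K^*.
\end{equation}
A single matrix element of the resolvent is much smaller for most $k$.

\begin{lemma}\label{lm:boole}
Let $0<\kappa\le1/4$. Let $\ell(k)$ and $\ell'(k)$ be functionals on $\H^1(D)$, holomorphic in the disc $|k-K|<2\kappa$, with $\|\ell(k)\|_K^*\le A$ and $\|\ell'(k)\|_K^*\le A'$ there. Then, with an absolute constant $C$,
\[
\int_{K-\kappa}^{K+\kappa}\bigl|\ell'(k)\bigl(\Res_D(k)\ell(k)\bigr)\bigr|^{1/2}\d k\le C\Bigl(\frac{AA'}K\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may take $A=A'=1$. Suppose first that $\ell,\ell'$ do not depend on $k$. The matrix element is $\sum_ja_j/(\lambda_j-k^2)$, where $a_j=\ell(\phi_j)\ell'(\phi_j)$ and $\sum_j|a_j|/(1+\lambda_jK^{-2})\le1$. The terms with $\lambda_j>4K^2$ contribute at most $CK^{-2}$. The others satisfy $\sum|a_j|\le5$. Boole's identity (see~\cite{Lo46}) states that, for a finite sum with $a_j\ge0$,
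\[
\Bigl|\Bigl\{\lambda\in\R:\Bigl|\sum_j\frac{a_j}{\lambda_j-\lambda}\Bigr|>t\Bigr\}\Bigr|=\frac2t\sum_ja_j,\qquad t>0 .
\]
Splitting complex $a_j$ into four parts, we see that the modulus of our finite sum exceeds $t$ on a set of $k\in[K-\kappa,K+\kappa]$ of measure at most $\min\{1,C/(Kt)\}$. Integration against $t^{-1/2}\d t$ gives the claim.

In general, expand $\ell$ and $\ell'$ in powers of $(k-K)/(2\kappa)$. The coefficients have norm at most $1$, and $|k-K|/(2\kappa)\le1/2$ on the interval of integration. It remains to use the subadditivity of $|\cdot|^{1/2}$ and to sum two geometric series.
\end{proof}

\subsection{Decay in a forbidden region}

\begin{lemma}\label{lm:decay}
Let $f''=Vf$ on an interval $I$ of length $d\le1$, where $V\ge b^2$ and $b>0$. If $I'$ is the middle third of $I$, then $\|f\|_{\H^1(I')}\le Cd^{-1}\e^{-bd/16}\|f\|_{\L(I)}$.
\end{lemma}

\begin{proof}
The function $g=|f|^2$ satisfies $g''\ge2|f'|^2+b^2g$. Hence $g(t+t')+g(t-t')\ge2g(t)\cosh bt'$. Averaging over $t'\in(d/8,d/4)$, we get $g\le8d^{-1}\e^{-bd/8}\|f\|^2_{\L(I)}$ on the middle half of $I$. To estimate $f'$, integrate $2|f'|^2\le g''$ against a cut-off function supported in the middle half and equal to $1$ on $I'$.
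\end{proof}

\subsection{The round-trip operator}

For functions of $Y\in\R$ we use the Fourier transform and the free Schr\"odinger group,
\[
(\F\varphi)(Y)=\frac1{\sqrt{2\pi}}\int_\R\e^{-\ii YY'}\varphi(Y')\d Y',\qquad U(x)=\e^{\ii x\partial_Y^2/2}.
\]
The kernel of $U(1)$ is $(2\pi\ii)^{-1/2}\e^{\ii(Y-Y')^2/2}$, and a Fresnel integral gives
\begin{equation}\label{lens}
U(1)\,\e^{-\ii Y^2/2}\,U(1)=\e^{-\ii\pi/4}\F .
\end{equation}
On even and on odd functions, restricted to $\R_+$, the operator $\F$ acts as $\Fc$ and $-\ii\Fs$, respectively. Here $\Fc$ and $\Fs$ are the cosine and sine transforms; they are self-adjoint involutions in $\L(\R_+)$.

For $s\ge0$ let $\HS^s$ be the domain of $(Y^2-\partial_Y^2)^{s/2}$, with its natural norm $\|\cdot\|_s$. These spaces form an interpolation scale, and $\HS^s=\H^s(\R)\cap\L(\R,(1+Y^2)^s\d Y)$. The operators $\F$ and $U(x)$, $|x|\le1$, are uniformly bounded on each $\HS^s$. For $s<1/2$ so are the multiplications by characteristic functions of intervals~\cite{St67}, in particular by $\1_\pm\coloneqq\1_{\R_\pm}$.

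Put $\varphi\ev(Y)=\varphi(|Y|)$. For $\zeta\in\mathbb C$ we define
\begin{equation}\label{T}
T_\zeta\sv=\1_+\,\zeta\F(\sw\ev)+\1_-\,\sw,\qquad\text{where }\sw=\zeta\F\sv.
\end{equation}
In the application, $\sv$ is the profile of a beam leaving the focus to the left, and $\sw$ is its profile on return. The upper half of $\sw$ goes on to the right parabola, while the lower half is reflected by the vertical wall.

\begin{lemma}\label{lm:round}
There are $s,\kappa\in(0,1/4]$ such that $\Id-T_\zeta$ is invertible in $\HS^s$ for $\zeta=\e^{2\ii t-\ii\pi/4}$, $t\in\mathbb C$, $|t|<2\kappa$. The inverse is holomorphic and uniformly bounded in $t$.
\end{lemma}

\begin{proof}
Let first $\zeta=\e^{-\ii\pi/4}$. Then $T_\zeta$ is unitary in $\L(\R)$. Take $\sv\in\L(\R)$, and set $f=(\Id-T_\zeta)\sv$, $q=\sv+\sw$, $r=\ii(\sv-\sw)$. We write $\varphi_\pm(Y)=\varphi(\pm Y)$ for $Y>0$, and use $\approx$ for equality up to $\mathcal O(\|f\|_0)$ in $\L(\R_+)$. With
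\[
T_{\mathrm e}=\Id-\sqrt2\,\Fc,\qquad T_{\mathrm o}=-\Id-\sqrt2\,\Fs,
\]
multiplying out shows that $\ii(\Id-\zeta\Fc)=T_{\mathrm e}(\Id+\zeta\Fc)$ and $\ii(\Id+\ii\zeta\Fs)=T_{\mathrm o}(\Id-\ii\zeta\Fs)$. Therefore the even and odd parts of $\sw=\zeta\F\sv$ give
\begin{equation}\label{evenodd}
r_++r_-=T_{\mathrm e}(q_++q_-),\qquad r_+-r_-=T_{\mathrm o}(q_+-q_-),
\end{equation}
while $\sv_-\approx\sw_-$ and $\sv_+\approx\zeta\Fc\sw_+$ give $r_-\approx0$ and $r_+\approx-T_{\mathrm e}q_+$. As $T_{\mathrm e}$ is invertible, the first equation in~\eqref{evenodd} yields $q_-\approx-2q_+$. The second one then yields $(T_{\mathrm e}+3T_{\mathrm o})q_+\approx0$. But
\begin{equation}\label{coercive}
\|(T_{\mathrm e}+3T_{\mathrm o})q_+\|=\|(3\sqrt2\,\Fs+\sqrt2\,\Fc+2)q_+\|\ge(2\sqrt2-2)\|q_+\|.
\end{equation}
Thus $q_\pm\approx0$ and $r_\pm\approx0$, so $\|\sv\|_0\le C\|f\|_0$.

Since $T_\zeta$ is unitary, it follows that $1\notin\sigma(T_\zeta)$, and hence $\frac12(\Id+T_\zeta)$ has norm less than $1$ in $\L(\R)$. This operator is bounded in $\HS^{1/4}$. By interpolation its norm in $\HS^s$ is less than $1$ for small $s>0$. This persists for nearby $\zeta$, because $T_\zeta$ is a polynomial in $\zeta$. Now $\Id-T_\zeta=2\bigl(\Id-\frac12(\Id+T_\zeta)\bigr)$ is inverted by a Neumann series.
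\end{proof}

\section{Proof of the main results}\label{sec4}

\subsection{Preliminaries}

In this section the boundary conditions are Neumann. We fix $s$ and $\kappa$ from Lemma~\ref{lm:round} and put $\eps=s/22$. The parameter $K\in\pi\N$ is large, and
\[
I_K=[K-\kappa,K+\kappa],\qquad M=K^{\eps/14},\qquad
\Nk=\bigl\{n\in\Z:\bigl||n|-K\bigr|\le M\bigr\},\qquad Y=\sqrt K\,y .
\]
The frequency $k$ lies in the complex disc $|k-K|<2\kappa$, so Lemma~\ref{lm:round} applies to $\zeta=\e^{2\ii k-\ii\pi/4}$. Constants are independent of $K$ and $k$, and $\mathcal O(K^{-\infty})$ means $\mathcal O(K^{-j})$ for every $j$.

Fix $\chi\in C_0^\infty(\frac18,\frac34)$ equal to $1$ on $[\frac14,\frac12]$, and an even $\omega\in C_0^\infty(-1,1)$ equal to $1$ near $0$. For $n\in\Nk$ we define on $E$ the functions
\[
t_n=K^{1/4}\chi(x)\e^{\ii nx}\omega(Y),\qquad \wt t_n=K^{1/4}\chi(x)\e^{-\ii nx}\,Y\omega(Y),
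\]
and the functionals
\[
\ell_n(v)=\frac1K\int_Ev\,(\Delta+k^2)t_n,\qquad \wt\ell_n(v)=\frac1K\int_Ev\,(\Delta+k^2)\wt t_n .
\]
They measure the glancing components of $v$ near the window. We have
\begin{equation}\label{source}
\frac1K(\Delta+k^2)t_n=K^{1/4}\e^{\ii nx}\Bigl(\frac{\chi''+2\ii n\chi'+(k^2-n^2)\chi}K\,\omega(Y)+\chi\,\omega''(Y)\Bigr),
\end{equation}
and likewise for $\wt t_n$. Hence both functionals are holomorphic in $k$ and are given by functions of $\L$-norm at most $CM$. For $v\in\H^1(E)$, Green's formula gives
\begin{equation}\label{green}
\a_E[v,t_n]=-K\ell_n(v),\qquad
\a_E[v,\wt t_n]=-K\wt\ell_n(v)-K^{3/4}\int\chi(x)\e^{-\ii nx}v(x,0)\d x .
\end{equation}

\subsection{Only glancing waves reach the window}

\begin{lemma}\label{lm:glancing}
Let $k\in I_K$ and $\dist(k^2,\sigma(\A_E))\ge1/K$. Let $z\in\H^1(E)$ satisfy $\a_E[z,v]=0$ for all $v\in\H^1(E)$ with zero trace on $(-1,0)\times\{0\}$. Then
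\[
\Bigl\|z+\frac1{2\pi}\sum_{n\in\Nk}\wt\ell_n(z)\,t_n\Bigr\|_{\H^{1/2}(W)}=\mathcal O(K^{-\infty})\|z\|_K .
\]
\end{lemma}

\begin{proof}
Let $\|z\|_K=1$, and let $c_n=\frac1{2\pi}\int\chi(x)z(x,0)\e^{-\ii nx}\d x$. Taking $v=\wt t_n$ in the hypothesis and using~\eqref{green}, we get $c_n=-K^{1/4}\wt\ell_n(z)/(2\pi)$ for $n\in\Nk$. So the function to be estimated equals $\sum_{n\notin\Nk}c_n\e^{\ii nx}$ on $W$, and it suffices to prove
\begin{equation}\label{tail}
\sum_{n\notin\Nk}(1+|n|)|c_n|^2=\mathcal O(K^{-\infty}).
\end{equation}

The map $x+\ii y=(\xi+\ii\eta)^2$ takes the square $(0,1)^2$ onto $E$. It preserves the Dirichlet integral, so by the Poincar\'e inequality it identifies the two $\H^1$-spaces, with equivalent norms. The positive half-axis corresponds to $\eta=0$ and the negative one to $\xi=0$. In the square, $z$ is a weak solution of
\[
z_{\xi\xi}+z_{\eta\eta}+4k^2(\xi^2+\eta^2)z=0
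\]
with Neumann conditions on all sides except $\xi=0$. Let $h_l$ be the real orthonormal Neumann eigenfunctions of $-\partial_\eta^2-4k^2\eta^2$ on $(0,1)$, with eigenvalues $\mu_l$. Then $z=\sum_lz_l(\xi)h_l(\eta)$, where
\begin{equation}\label{ode}
z_l''=(\mu_l-4k^2\xi^2)z_l,\qquad z_l'(1)=0,\qquad\sum_l\|z_l\|^2_{\H^1(0,1)}\le CK^2 .
\end{equation}
Put $a=M^{1/2}$ and $d=\frac18(a/K)^{1/2}$, so that $4k^2d^2\le aK/2$. With $b^2=aK/2$ we have $\e^{-bd/16}=\mathcal O(K^{-\infty})$. There are at most $CK$ indices with $\mu_l\le aK$, and for them $\|h_l\|_{\H^1}\le CK$. We verify~\eqref{tail} separately for three groups of modes.

\subsubsection*{Modes with $\mu_l<-aK$}
Lemma~\ref{lm:decay}, applied on $(-d,d)$ to the even extension of $h_l$, gives $h_l(0)=\mathcal O(K^{-\infty})$. So the total contribution of these modes to $\chi z(\cdot,0)$ is $\mathcal O(K^{-\infty})$ in $\H^1$.

\subsubsection*{Modes with $\mu_l>aK$}
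Their sum $Z$ satisfies the same weak equation as $z$, because each of the finitely many other modes does. Let $I'$ be the middle third of $(0,d)$. By Lemma~\ref{lm:decay} and Parseval's identity, $Z$ and $Z_\xi$ are $\mathcal O(K^{-\infty})$ in $\L(I'\times(0,1))$. Let $\theta(\xi)$ pass from $0$ to $1$ within $I'$, with $|\theta'|\le C/d$. For every $v\in\H^1(E)$ we have $\a_E[Z,\theta v]=0$, whence
\[
\a_E[\theta Z,v]=\iint\theta'\,(Zv_\xi-Z_\xi v)\d\xi\d\eta=\mathcal O(K^{-\infty})\|v\|_K .
\]
By~\eqref{res} and the assumption on $k$, $\theta Z$ is $\mathcal O(K^{-\infty})$ in $\H^1(E)$. Hence $\chi Z(\cdot,0)$ is $\mathcal O(K^{-\infty})$ in $\H^{1/2}$.

\subsubsection*{Modes with $|\mu_l|\le aK$}
Let $f(x)=z_l(\sqrt x)$ and $\mathcal D=\partial_x^2+k^2$. By~\eqref{ode},
\[
\mathcal Df=\frac{\mu_l}{4x}f-\frac1{2x}f' .
\]
Say that a function has order $j$ if it equals $(aK)^j(\alpha_0f+\alpha_1f'/K)$, where $\alpha_0,\alpha_1$ are supported in $\supp\chi$ and each of their derivatives is bounded uniformly in $K,k,l$. The identities
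\[
\mathcal D(\alpha_0f)=\alpha_0''f+2\alpha_0'f'+\alpha_0\mathcal Df,\qquad
\mathcal D(\alpha_1f')=\alpha_1''f'+2\alpha_1'f''+\alpha_1(\mathcal Df)'
\]
and $f''=\mathcal Df-k^2f$ show that $\mathcal D$ raises the order by one. Thus $\mathcal D^j(\chi f)$ has order $j$. For $n\notin\Nk$ we have $|k^2-n^2|\ge cM(K+|n|)$, and so, for every $j$,
\[
\Bigl|\int\chi f\,\e^{-\ii nx}\d x\Bigr|\le C_jK\Bigl(\frac{K}{a(K+|n|)}\Bigr)^j .
\]
There are at most $CK$ such modes, and $|h_l(0)|\le CK$. This proves~\eqref{tail}.
\end{proof}

\subsection{Glancing waves are off resonance}

For a function $\Phi(x)$ with values in the Schwartz space we define the beams
\[
\Bm_\pm[\Phi](x,y)=K^{1/4}\e^{\pm\ii kx}\bigl(U(\pm x)\Phi(x)\bigr)(Y).
\]
We consider pairs $\Phi_\pm$ that are smooth on $[-1,0]$ and on $[0,1]$, with a possible jump at $0$. Such a pair is \emph{admissible} if $\Phi_\pm'(x)=0$ for $|x|\ge\frac34$, if $\Phi_\pm(x)$ are even in $Y$ for $x>0$, and if
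\begin{gather}
\Phi_-(1)=\zeta\F\Phi_+(1),\qquad\Phi_+(-1)=\zeta\F\Phi_-(-1),\label{adm1}\\
\Phi_\pm(+0)=\Phi_\pm(-0)\ \text{ for }Y>0,\qquad\Phi_+(-0)=\Phi_-(-0)\ \text{ for }Y<0.\label{adm2}
\end{gather}
Let $[\Phi]$ be the supremum of $\|\partial_x^j\Phi_\pm(x)\|_8$ over $x\neq0$, $j\le2$ and both signs. Fix an even $\beta\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ near $0$.

\begin{lemma}\label{lm:beam}
For an admissible pair, $p=\beta(y)(\Bm_+[\Phi_+]+\Bm_-[\Phi_-])$ belongs to $\H^1(R)$, and for all $v\in\H^1(R)$
\begin{equation}\label{beam}
\Bigl|\a_R[p,v]+2\ii k\int_R\beta\,\bigl(\Bm_+[\Phi_+']-\Bm_-[\Phi_-']\bigr)v\Bigr|\le CK^{1/2}[\Phi]\,\|v\|_K .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{adm2}, $p$ is continuous across $\{x=0,\ y>0\}$, so $p\in\H^1(R)$. With $F=U(\pm x)\Phi_\pm(x)$ one computes
\[
(\Delta+k^2)\Bm_\pm[\Phi_\pm]=\pm2\ii k\,\Bm_\pm[\Phi_\pm']+K^{1/4}\e^{\pm\ii kx}\bigl(F_{xx}+(K-k)F_{YY}\bigr).
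\]
The last term is $\mathcal O([\Phi])$ in $\L(R)$, and the terms with derivatives of $\beta$ are $\mathcal O(K^{1/2}[\Phi])$. We apply Green's formula in $R^\pm=R\cap\{\pm x>0\}$. The trace inequality gives $\|v\|_{\L(\partial R^\pm)}\le CK^{1/2}\|v\|_K$. It is therefore enough to show that the normal derivative of $p$ on $\partial R$, and the jump of $\partial_xp$ across $x=0$, are $\mathcal O([\Phi])$ in $\L$.

On the positive half-axis $\partial_yp=0$, by evenness. On both sides of $x=0$ and on the parabolas,
\begin{equation}\label{dx}
\partial_xp=\ii k\beta\,(\Bm_+[\Phi_+]-\Bm_-[\Phi_-])+\mathcal O([\Phi]),\qquad y\,\partial_yp=\mathcal O([\Phi])\qquad\text{in }\L(\d y).
\end{equation}
Here we used $y\partial_y=Y\partial_Y$. On the parabolas, where $x$ depends on $y$, we also used
\begin{equation}\label{sup}
\bigl\|\sup\nolimits_x|F(x,\cdot)|\bigr\|_0\le C\sup\nolimits_x\bigl(\|F(x,\cdot)\|_0+\|F_x(x,\cdot)\|_0\bigr),
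\end{equation}
which holds for any smooth $F$ when $x$ ranges over a fixed interval. By~\eqref{adm2}, the leading term in~\eqref{dx} has no jump for $y>0$ and vanishes on the wall $\{x=0,\ y<0\}$.

On the right parabola the normal derivative is proportional to $\partial_x+\frac y2\partial_y$, and $x=1-Y^2/(4K)\ge\frac{15}{16}$ on $\supp\beta$. Put $F_\pm=\e^{\pm\ii(k-K)(x-1)}U(\pm x)\Phi_\pm(1)$. On this arc
\begin{equation}\label{mirror}
\Bm_\pm[\Phi_\pm]=K^{1/4}\bigl(b_\pm(Y)+K^{-1}\rho_\pm(Y)\bigr),
\end{equation}
where
\[
b_\pm=\e^{\pm\ii k\mp\ii Y^2/4}\,U(\pm1)\Phi_\pm(1),\qquad
\rho_\pm=-K\e^{\pm\ii k\mp\ii Y^2/4}\int_{1-Y^2/(4K)}^1\partial_xF_\pm\d x .
\]
We have $|\rho_\pm|+|\rho_\pm'|\le C(1+|Y|^3)\sup_x(|\partial_xF_\pm|+|\partial_x\partial_YF_\pm|)$. Each $x$-derivative costs two $Y$-derivatives, so~\eqref{sup} gives
\begin{equation}\label{rho}
\|\rho_\pm\|_{\H^1(|Y|<\sqrt K/2)}\le C[\Phi].
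\end{equation}
By~\eqref{lens}, the first condition in~\eqref{adm1} says exactly that $b_+=b_-$. Hence the leading term in~\eqref{dx} is $\mathcal O([\Phi])$ on this arc. The left parabola is treated by the reflection $x\mapsto-x$, which exchanges $\Bm_+$ and $\Bm_-$.
\end{proof}

The next lemma is the source of all smallness. It says that on solutions in the room, $\wt\ell_n$ coincides with a functional of small norm.

\begin{lemma}\label{lm:key}
For $n\in\Nk$ there is a functional $e_n$ on $\H^1(R)$, holomorphic in $|k-K|<2\kappa$, with
\[
\|e_n\|_K^*\le CM^2K^{-\eps}
\]
and with the following property. If $z\in\H^1(R)$ and $\a_R[z,v]=0$ for all $v\in\H^1(R)$ vanishing for $y\le-\frac12$, then $\wt\ell_n(z)=e_n(z)$.
\end{lemma}

\begin{proof}
By the analogue of~\eqref{source} for $\wt t_n$, the functional $\wt\ell_n$ is given by a sum of two functions on $E$ of the form
\[
\psi=K^{1/4}\e^{\varsigma\ii kx}\alpha(x)\varphi(Y).
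\]
Here $\varsigma=-\operatorname{sgn}n$; the function $\alpha\in C_0^\infty(\frac18,\frac34)$ is holomorphic in $k$ and satisfies $\|\alpha\|_{C^1}\le CM^2$; and $\varphi\in\HS^s$ is a fixed compactly supported function, extended evenly from $\R_+$. It suffices to find, for each such $\psi$, an admissible pair depending holomorphically on $k$ for which
\begin{equation}\label{err}
e(v)\coloneqq\int_E\psi v+\frac1{2\ii k}\a_R[p,v]\qquad\text{satisfies}\qquad\|e\|_K^*\le CM^2K^{-\eps}.
\end{equation}
Indeed, $\a_R[p,z]=0$ for $z$ as in the statement.

Put $\varrho=K^{1/22}$, so that $\varrho^{-s}=K^{-\eps}$. Let $\Pi$ be multiplication by $\1_{\{2/\varrho<|Y|<\varrho\}}$, followed by convolution with a standard even mollifier supported in $(-1/\varrho,1/\varrho)$. Then $\Pi$ maps $\L(\R)$ into $C_0^\infty(\R\setminus\{0\})$, and it commutes with $\1_\pm$ and with the reflection $Y\mapsto-Y$. Moreover,
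\begin{equation}\label{Pi}
\|\Pi g\|_s\le C\|g\|_s,\qquad\|g-\Pi g\|_0\le CK^{-\eps}\|g\|_s,\qquad\|\Pi g\|_j\le C_j\varrho^j\|g\|_0\quad(j\in\N).
\end{equation}
In the second estimate, the part $|Y|\le2/\varrho$ is controlled by the embedding $\H^s\subset\mathsf L^{2/(1-2s)}$.

Define even profiles
\[
G_\varsigma(x)=\alpha(x)U(-\varsigma x)\Pi\varphi,\qquad G_{-\varsigma}=0,\qquad
f=\zeta\F\int_0^1G_+\d x+\int_0^1G_-\d x .
\]
Then $\|f\|_s\le CM^2$. By Lemma~\ref{lm:round}, the functions $\sv=(\Id-T_\zeta)^{-1}\1_+f$ and $\sw=\zeta\F\sv$ are $\mathcal O(M^2)$ in $\HS^s$. By~\eqref{T},
\begin{equation}\label{vw}
\sv\ev=\zeta\F(\sw\ev)+f,\qquad\sv=\sw\ \text{ for }Y<0 .
\end{equation}
Consider the Schwartz functions
\[
d_{\mathrm r}=\zeta\F\bigl((\Pi\sw)\ev\bigr)+f-(\Pi\sv)\ev,\qquad d_{\mathrm l}=\zeta\F\Pi\sv-\Pi\sw .
\]
The first of them is even. By~\eqref{Pi} and~\eqref{vw}, both are $\mathcal O(M^2K^{-\eps})$ in $\L(\R)$. Take a smooth $\vartheta$ equal to $0$ near $0$ and to $1$ on $[\frac34,1]$, and set
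\begin{align*}
\Phi_+(x)&=(\Pi\sw)\ev+\int_0^xG_+,&\Phi_-(x)&=(\Pi\sv)\ev-\int_0^xG_-+\vartheta(x)d_{\mathrm r}&&(x>0),\\
\Phi_+(x)&=\Pi\sw+\vartheta(-x)d_{\mathrm l},&\Phi_-(x)&=\Pi\sv&&(x<0).
\end{align*}
Conditions~\eqref{adm1} hold by the definition of $d_{\mathrm r}$ and $d_{\mathrm l}$. Conditions~\eqref{adm2} follow from~\eqref{vw}, since $\Pi$ commutes with $\1_-$. So the pair is admissible. It is holomorphic in $k$, and $[\Phi]\le CM^2\varrho^{10}$ by~\eqref{Pi}.

Up to the terms containing $d_{\mathrm r}$ and $d_{\mathrm l}$, the function $\Bm_+[\Phi_+']-\Bm_-[\Phi_-']$ equals $\Bm_\varsigma[G_\varsigma]$, which is $\psi$ with $\varphi$ replaced by $\Pi\varphi$. Also $\beta\psi=\psi$ for large $K$. Lemma~\ref{lm:beam} now gives
\[
\|e\|_K^*\le CM^2\bigl(K^{-\eps}+K^{-1/2}\varrho^{10}\bigr).
\]
Since $K^{-1/2}\varrho^{10}=K^{-1/22}\le K^{-\eps}$, this is~\eqref{err}.
\end{proof}

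\subsection{The centre of a block is dark}

We call $u\in\H^1(B)$ a \emph{solution at frequency $k$} if $\a_B[u,v]=0$ for all $v\in\H^1(B)$ with zero trace on the two ends of $B$. No condition is imposed on $u$ at the ends. Let $\gamma=\eps/8$.

\begin{proposition}\label{prop}
Let $L>0$ and $2\gamma(m-1)\ge L+5$. There is a measurable set $\Ex\subset[0,\infty)$ with
\begin{equation}\label{exc}
|\Ex\cap[t,2t]|\le Ct^{1-\gamma},\qquad t\ge1,
\end{equation}
such that, for $k\in[1,\infty)\setminus\Ex$ with $\dist(k,\pi\Z)\le\kappa$, every solution $u$ at frequency $k$ satisfies
\[
\|u\|_{\L(P_0)}\le Ck^{-L}\|u\|_{\H^1(B)} .
\]
\end{proposition}

\begin{proof}
For $j=1,\dots,m$ let $\Lambda_j$ be the part of $B$ between the windows $W_{-j}$ and $W_j$. It contains the rooms $R_{\pm j}$ but not the necks $N_{\pm j}$. We transplant $t_n,\ell_n,\wt\ell_n,e_n$ to the room $R_i$ and mark them by an additional index $i$. For $k\in I_K$ and $2\le j\le m$ put
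\[
\Gamma_j(k)=K\sum_{|i|=j}\ \sum_{|i'|=j-1}\ \sum_{n,n'\in\Nk}\bigl|e_{i,n}\bigl(\Res_{\Lambda_j}(k)\ell_{i',n'}\bigr)\bigr| .
\]

\subsubsection*{The exceptional set}
The sum has $\mathcal O(M^2)$ terms. By Lemmas~\ref{lm:boole} and~\ref{lm:key},
\[
\int_{I_K}\Gamma_j^{1/2}\d k\le CM^2\,(M^3K^{-\eps})^{1/2}=CK^{-2\gamma}.
\]
So $\Gamma_j\le K^{-2\gamma}$ outside a subset of $I_K$ of measure $\mathcal O(K^{-\gamma})$. Let $\Ex$ consist of these subsets for all $j$ and $K$, of an initial interval excluding small $K$, and of all $k\in I_K$ for which
\[
\dist(k^2,\sigma(\A_D))<1/K\qquad\text{for some }D\in\{E,\Lambda_1,\dots,\Lambda_m\}.
\]
By~\eqref{weyl}, the last condition removes from $[t,2t]$ at most $Ct^2$ intervals of length $Ct^{-2}$. Hence~\eqref{exc} holds.

\subsubsection*{A representation formula}
Let $k\in I_K\setminus\Ex$, and let $u$ be a solution with $\|u\|_{\H^1(B)}=1$. If $v\in\H^1(\Lambda_j)$ has zero trace on $W_{\pm j}$, it extends by zero to $B$, and so $\a_{\Lambda_j}[u,v]=0$. Extending traces boundedly, we conclude that for all $v\in\H^1(\Lambda_j)$
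\begin{equation}\label{traceonly}
|\a_{\Lambda_j}[u,v]|\le CK^2\|v\|_{\H^{1/2}(W_{-j}\cup W_j)} .
\end{equation}
Let $\psi\in\L(\Lambda_j)$ vanish on $R_{\pm j}$, and put $z=\Res_{\Lambda_j}(k)\psi$. Then $\|z\|_K\le CK\|\psi\|_{\L}$ by~\eqref{res}, and $\int\psi u=\a_{\Lambda_j}[u,z]$. The windows $W_{\pm j}$ are part of $\partial\Lambda_j$, so $z$ satisfies the hypotheses of Lemmas~\ref{lm:glancing} and~\ref{lm:key} in both rooms $R_{\pm j}$. Lemma~\ref{lm:glancing}, \eqref{traceonly} and~\eqref{green} give
\begin{equation}\label{repr}
\int_{\Lambda_j}\psi u=\frac K{2\pi}\sum_{|i|=j}\sum_{n\in\Nk}\wt\ell_{i,n}(z)\,\ell_{i,n}(u)+\mathcal O(K^{-\infty})\|\psi\|_{\L},
\end{equation}
and Lemma~\ref{lm:key} allows us to replace $\wt\ell_{i,n}(z)$ by $e_{i,n}(z)$.

\subsubsection*{Iteration}
Let $u_j=\max\{|\ell_{i,n}(u)|:|i|=j,\ n\in\Nk\}$. Choosing $\psi=\ell_{i',n'}$ with $|i'|=j-1$ in~\eqref{repr}, we get
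\[
u_{j-1}\le\Gamma_ju_j+\mathcal O(K^{-\infty})\le K^{-2\gamma}u_j+\mathcal O(K^{-\infty}),\qquad j=2,\dots,m.
\]
Since $u_m\le CM\le CK$, it follows that $u_1\le CK^{1-2\gamma(m-1)}$. Finally we use~\eqref{repr} with $j=1$ and $\psi=\overline u\,\1_{P_0}$. Here $|\wt\ell_{i,n}(z)|\le CMK\|\psi\|_{\L}$, and therefore
\[
\|u\|_{\L(P_0)}\le CM^2K^2u_1+\mathcal O(K^{-\infty})\le CK^{5-2\gamma(m-1)}\le CK^{-L}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th1} for the Neumann Laplacian}\label{sec4.5}

Take $L=2\nu+4$, and let $m$ and $\Ex$ be as in Proposition~\ref{prop}. Choose integers $Q\ge\pi/\kappa$ and $J>(2\nu+2)/\gamma$. Define
\[
X_\tau=\bigl\{k\ge1:\ \text{for every }i\le J\text{ there is }q\le Q\text{ with }q\tau_ik\in\Ex\bigr\}.
\]
Let $\tau_1,\dots,\tau_J$ be independent and uniformly distributed in $[1,2]$. For fixed $k\ge1$, the probability that $k\in X_\tau$ is at most
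\[
\Bigl(\sum_{q=1}^Q\frac{|\Ex\cap[qk,2qk]|}{qk}\Bigr)^J\le Ck^{-\gamma J}.
\]
By Fubini's theorem, $\int_{X_\tau}k^{2\nu+1}\d k<\infty$ for almost every $\tau$. We fix such a $\tau$. Then
\begin{equation}\label{Xtau}
\bigl|\{k^2:k\in X_\tau\}\cap[\lambda,\infty)\bigr|\le C\lambda^{-\nu}.
\end{equation}

Let $\Omega$ be $\Omega_1$ or $\Omega_2$. For each pair $(i,q)$, cut $\Omega$ along the middle cross-section of the central passage in every copy of the block $q\tau_iB$. The resulting pieces are translates of one bounded Lipschitz domain $D_{i,q}$, which is a period cell.

Suppose that $k\notin X_\tau$ is large and $k^2\in\sigma(\A_\Omega)$. There is an $i$ such that $q\tau_ik\notin\Ex$ for all $q\le Q$. By Dirichlet's approximation theorem, one of these $q$ satisfies $\dist(q\tau_ik,\pi\Z)\le\pi/Q\le\kappa$. Let $D=D_{i,q}$. By Floquet--Bloch theory (see~\cite{Ku16}) there is a quasi-periodic weak solution $u$ of $(\Delta+k^2)u=0$ in $\Omega$ that satisfies the boundary conditions, with $\|u\|_{\L(D)}=1$ and $\|\nabla u\|_{\L(D)}=k$. After rescaling, its restriction to any copy of $q\tau_iB$ is a solution in $B$ at frequency $q\tau_ik$. By Proposition~\ref{prop}, the $\L$-norm of $u$ on each of the passages that were cut is $\mathcal O(k^{1-L})$.

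Let $\theta$ be a fixed smooth function on $D$ which vanishes near the cuts and equals $1$ outside these passages. We let it vary only in their straight middle parts, as a function of the longitudinal coordinate. For $v\in\H^1(D)$ we have $\a_D[u,\theta v]=0$, and an integration by parts in the longitudinal direction gives
\[
\a_D[\theta u,v]=\int_Du\,(2\nabla\theta\cdot\nabla v+v\Delta\theta)=\mathcal O(k^{2-L})\|v\|_k .
\]
On the other hand, $\|\theta u\|_{\L(D)}\ge\frac12$. Now~\eqref{res}, with $K=k$, yields
\[
\dist(k^2,\sigma(\A_D))\le Ck^{2-L}=Ck^{-2\nu-2}.
\]

Thus, for large $\lambda$, the set $\sigma(\A_\Omega)\cap[\lambda,\infty)$ is covered by the set in~\eqref{Xtau} and by intervals of length $C\lambda_j^{-\nu-1}$ around the eigenvalues $\lambda_j\ge\lambda/2$ of the finitely many operators $\A_{D_{i,q}}$. By~\eqref{weyl}, these intervals have total length $\mathcal O(\lambda^{-\nu})$. This proves~\eqref{main}.\qed

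\subsection{Proof of Theorem~\ref{th2}}

Take $\Omega_1$ from Theorem~\ref{th1}; the Dirichlet part of that theorem is proved in the next section. A dilation by a factor $t$ divides the spectrum by $t^2$. So for large $t$ the union $\Sigma$ of the Neumann and Dirichlet spectra of $t\Omega_1$ has measure less than $\epsilon$. This settles $d=2$. For $d\ge3$ consider $t\Omega_1\times(0,\pi)^{d-2}$. All Neumann and Dirichlet eigenvalues of the cube are integers, so $\sigma(\A)\subset\Sigma+\Z$. Consequently
\[
|\sigma(\A)\cap[\lambda,\lambda+1]|\le\sum_{j\in\Z}\bigl|\Sigma\cap[\lambda-j,\lambda-j+1]\bigr|=|\Sigma|<\epsilon ,
\]
as claimed.\qed

\section{Dirichlet boundary conditions}\label{sec5}

It remains to prove Proposition~\ref{prop} for Dirichlet conditions. A solution is now a function $u\in\H^1(B)$ with $(\Delta+k^2)u=0$ and zero trace on $\partial B$ off the ends. Section~\ref{sec3.1} holds unchanged with $\H^1_0(D)$ and $\A_D^{\mathrm D}$. We go through the other steps in order.

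\subsubsection*{Lemma~\ref{lm:round}}
Let $\varphi^{\mathrm{odd}}$ be the odd extension of $\varphi|_{\R_+}$. We replace~\eqref{T} by
\[
T_\zeta\sv=-\1_+\,\zeta\F(\sw^{\mathrm{odd}})-\1_-\,\sw,\qquad\sw=-\zeta\F\sv .
\]
Then~\eqref{evenodd} holds with $T_{\mathrm e}=\Id+\sqrt2\,\Fc$ and $T_{\mathrm o}=-\Id+\sqrt2\,\Fs$. The other two relations become $q_-\approx0$ and $r_+\approx-T_{\mathrm o}q_+$. Adding the equations~\eqref{evenodd}, we again obtain $(T_{\mathrm e}+3T_{\mathrm o})q_+\approx0$. Since $T_{\mathrm e}+3T_{\mathrm o}=3\sqrt2\,\Fs+\sqrt2\,\Fc-2$, the lower bound in~\eqref{coercive} persists, and the proof concludes as before. We choose $s$ and $\kappa$ small enough to serve both boundary conditions.

\subsubsection*{Lemma~\ref{lm:glancing}}
Let $\dist(k^2,\sigma(\A_E^{\mathrm D}))\ge1/K$, and let $z\in\H^1(E)$ solve $(\Delta+k^2)z=0$, with $\|z\|_K=1$ and zero trace on $\partial E$ off the negative half-axis. Then~\eqref{tail} holds for the Fourier coefficients $c_n$ of $\chi\,\partial_yz(\cdot,0)$. To see this, expand in the Dirichlet eigenfunctions $h_l$; now $z_l(1)=0$. The $l$th mode contributes $\chi(x)(2\sqrt x)^{-1}z_l(\sqrt x)h_l'(0)$.

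For $\mu_l<-aK$, Lemma~\ref{lm:decay} for the odd extension of $h_l$, together with the equation for $h_l$, gives $h_l'(0)=\mathcal O(K^{-\infty})$. For $|\mu_l|\le aK$ we have $|h_l'(0)|\le CK^2$, and the earlier argument applies with $\chi/(2\sqrt x)$ in place of $\chi$. For the remaining modes, $\theta Z\in\H^1_0(E)$ is $\mathcal O(K^{-\infty})$ as before. Near $\supp\chi\times\{0\}$ its odd extension in $y$ solves the Helmholtz equation, so by interior elliptic estimates all its derivatives are $\mathcal O(K^{-\infty})$ there.

\subsubsection*{Lemma~\ref{lm:beam}}
Admissible profiles are now odd for $x>0$. In~\eqref{adm1} we replace $\zeta$ by $-\zeta$, and in~\eqref{adm2} we require $\Phi_+(-0)=-\Phi_-(-0)$ for $Y<0$. Then $p$ vanishes on the positive half-axis and on the vertical wall. For test functions $v$ vanishing on $\partial R\cap\{y>-1\}$, only the jump across $x=0$ produces a boundary term, and~\eqref{beam} holds as before.

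In~\eqref{mirror} we now have $b_+=-b_-$. So by~\eqref{rho}, the trace $g(y)$ of $p$ on either parabola satisfies $\|g\|_{\L}+K^{-1/2}\|g'\|_{\L}\le CK^{-1}[\Phi]$. Near each parabola we subtract from $p$ the function
\[
g(y)\,\omega\bigl(K(1-y^2/4-|x|)\bigr).
\]
On the right this function vanishes for $y=0$, because $g(0)=0$. Hence the corrected $p$ lies in $\H^1_0(R)$. The corrections have $\|\cdot\|_K$-norm $\mathcal O(K^{-3/2}[\Phi])$, so~\eqref{beam} remains true.

\subsubsection*{Lemma~\ref{lm:key}}
We apply the construction to $\ell_n$ instead of $\wt\ell_n$, with $\varsigma=\operatorname{sgn}n$, with $-\zeta$ in place of $\zeta$, and with odd extensions in place of even ones. The odd extension of $\omega|_{\R_+}$ lies in $\HS^s$, since $s<\frac12$. The second relation in~\eqref{vw} becomes $\sv=-\sw$ for $Y<0$, as admissibility now requires. We obtain functionals $e_n$, defined on functions vanishing on $\partial R\cap\{y>-1\}$ and with the same bound, such that $\ell_n(z)=e_n(z)$ whenever such a function $z$ solves the Helmholtz equation in $R$.

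\subsubsection*{Proposition~\ref{prop}}
Now $z=\Res_{\Lambda_j}(k)\psi$ lies in $\H^1_0(\Lambda_j)$, so $\a_{\Lambda_j}[u,z]=0$. The trace of $u$ on $\partial\Lambda_j$ is supported in $\overline{W_{-j}}\cup\overline{W_j}$, and $z$ is smooth up to the boundary near this set. Green's formula therefore gives
\[
\int_{\Lambda_j}\psi u=\sum_{|i|=j}\int_{W_i}u\,\partial_yz\d x .
\]
In each of the two rooms, Green's formula for $z$ and $t_n$, and~\eqref{green} for $u$ and $\wt t_n\in\H^1_0(E)$, yield
\[
c_{-n}=\frac{K^{3/4}}{2\pi}\ell_n(z),\qquad\int_Wu\,\e^{-\ii nx}\d x=-K^{1/4}\wt\ell_n(u),\qquad n\in\Nk .
\]
Together with~\eqref{tail}, this gives
\[
\int_{\Lambda_j}\psi u=-\frac K{2\pi}\sum_{|i|=j}\sum_{n\in\Nk}\ell_{i,n}(z)\,\wt\ell_{i,n}(u)+\mathcal O(K^{-\infty})\|\psi\|_{\L}.
\]
Up to the sign, this is~\eqref{repr} with $\ell$ and $\wt\ell$ exchanged. With the same exchange in $\Gamma_j$ and $u_j$, the proof of Proposition~\ref{prop} goes through.

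\smallskip

Finally, we run the argument of Section~\ref{sec4.5} with the union of the Neumann and Dirichlet exceptional sets. In the Dirichlet case $\theta u\in\H^1_0(D)$, and $\A_D^{\mathrm D}$ replaces $\A_D$. The same $m$, $Q$, $J$ and $\tau$ then serve both boundary conditions, and the proof of Theorem~\ref{th1} is complete.\qed

\end{document}
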